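\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Two Spectra for the MIT Bag Model:\\ Arbitrary Angular Momenta and Failure of Global Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the spectra of a radial Dirac operator with the MIT bag condition, for two effective angular momenta, determine the potential. This was known near the zero potential for the pair $(0,1)$. We treat every pair of distinct integers. The differential of the spectral map at zero is always injective. The map is a local real-analytic diffeomorphism at zero in $L^2$ exactly when the two sectors have opposite orbital parity, as for the pair $(1,2)$. For all other pairs, local uniqueness holds in a weighted $L^2$ space. Global uniqueness fails for every nonnegative pair with odd difference, including $(0,1)$.
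\end{abstract}

\section{Introduction}

In the MIT bag model of Chodos et al.~\cite{Chodos}, a quark is a Dirac particle kept inside a ball by a local boundary condition. When the potential is radial, the problem splits into sectors labelled by an integer $\kappa$, the effective angular momentum. Serier~\cite{Serier} proved that the eigenvalues of one sector, completed by norming constants, are local coordinates on the space of potentials. Gobin, Gr\'ebert, Helffer and Nicoleau~\cite{MIT} asked whether the eigenvalues of a second sector can take the place of the norming constants. They proved that they can, near the zero potential, for the pair $(0,1)$. They left the other pairs open, and singled out $(1,2)$ because $\kappa=0$ does not occur in dimension three.

\medskip\noindent
The question comes from the theory of radial Schr\"odinger operators. There, Carlson and Shubin~\cite{CS} showed that isospectral sets are locally finite-dimensional when the two angular momenta have odd difference, and Rundell and Sacks~\cite{RS} conjectured uniqueness for every pair. The pairs $(0,1)$, $(1,2)$, $(0,2)$ and $(0,3)$ are studied near zero in~\cite{Schr} for Schr\"odinger operators, and in~\cite{AKNS} for Dirac operators with another boundary condition. In \cite{Schr,AKNS,MIT}, injectivity of the differential is examined one pair at a time.

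\medskip\noindent
For $\kappa\in\Z$ and $V=(p,q)\in X:=L^2((0,1);\R^2)$, let
\begin{equation}\label{H}
H_\kappa(V)Z=\begin{pmatrix}0&-1\\1&0\end{pmatrix}Z'
-\frac{\kappa}{x}\begin{pmatrix}0&1\\1&0\end{pmatrix}Z+\mathsf VZ,
\qquad \mathsf V=\begin{pmatrix}-q&p\\p&q\end{pmatrix},
\end{equation}
on $(0,1)$, with the MIT bag condition $Z_1(1)+Z_2(1)=0$. If $\kappa=0$, we also require $Z_2(0)=0$. The eigenvalues are simple and form an increasing sequence $(\lambda_{\kappa,n}(V))_{n\in\Z}$, labelled in Section~\ref{s:free}. Given $\kappa_1\neq\kappa_2$, the spectral map is
\[
\Sp:X\to Y:=\ell^2(\Z;\R)^2,\qquad
\Sp(V)=\bigl(\lambda_{\kappa_i,n}(V)-\lambda_{\kappa_i,n}(0)\bigr)_{i=1,2;\ n\in\Z}.
\]
Up to an additive constant, this is the map of~\cite{MIT}. Define the \emph{orbital parity}
\[
\Pi(\kappa)=(-1)^\kappa\ \text{ if }\kappa\ge0,\qquad \Pi(\kappa)=(-1)^{\kappa+1}\ \text{ if }\kappa<0 .
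\]
It equals $(-1)^\ell$, where $\ell\geq0$ and $\ell(\ell+1)=\kappa(\kappa+1)$.

\begin{thm}\label{T1}
Let $\kappa_1\ne\kappa_2$ be any two integers.
\begin{enumerate}[(i)]
\item The differential $D\Sp(0):X\to Y$ is injective.
\item If $\Pi(\kappa_1)\neq\Pi(\kappa_2)$, then $\Sp$ is a real-analytic diffeomorphism from a neighborhood of $0$ in $X$ onto a neighborhood of $0$ in $Y$. More generally, $\Sp$ is a local diffeomorphism at each point of a dense open subset of $X$.
\item If $\Pi(\kappa_1)=\Pi(\kappa_2)$, then the range of $D\Sp(0)$ is not closed. Hence $\Sp$ is not a local diffeomorphism at $0$.
\end{enumerate}
\end{thm}

\noindent
Part (ii) covers all pairs $(\kappa,-\kappa)$ and all nonnegative pairs with odd difference. In case (iii), uniqueness survives in a stronger norm.

\begin{thm}\label{T2}
Let $\kappa_1\ne\kappa_2$ and $\Pi(\kappa_1)=\Pi(\kappa_2)$. There is $\delta>0$ with the following property. If $\|V/x\|_{L^2}<\delta$, $\|\widetilde V/x\|_{L^2}<\delta$ and $\Sp(V)=\Sp(\widetilde V)$, then $V=\widetilde V$.
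\end{thm}

\noindent
One would like to remove the word ``local'' from these statements. The next result shows that this is impossible, already for the pairs $(0,1)$ and $(1,2)$.

\begin{thm}\label{T3}
Let $0\le\kappa_1<\kappa_2$ with $\kappa_2-\kappa_1$ odd. There is $V_*\in C_c^\infty((0,1);\R^2)$ such that every neighborhood of $V_*$ in $X$ contains two distinct potentials with the same spectra for $\kappa_1$ and for $\kappa_2$.
\end{thm}

\noindent
We do not know whether the weight can be dropped in Theorem~\ref{T2}.

\medskip\noindent
The main new tool is a monotonicity formula. We construct quadratic forms $A_k(v_1)$ and $B_k(v_2)$ which agree whenever $v=(v_1,v_2)$ leaves the spectrum of a sector with $|\kappa|=k$ unchanged to first order. The first form is nondecreasing in $k$ and the second is strictly decreasing. So they cannot agree for two values of $k$ unless $v_2=0$. Theorem~\ref{T3} has a different origin. The linearized problem changes orientation when the boundary condition is rotated, and a thin layer of potential can imitate this rotation.

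\medskip\noindent
Several ingredients are borrowed. The transformation operators are due to Serier~\cite{Serier}, following \cite{GR,RS}. Proposition~\ref{KS} is a consequence of the Kneser--Sommerfeld formula of~\cite{MIT}, for which we give a short direct proof. The reflection argument in Section~\ref{s:fred} extends the one used in~\cite{MIT} for $(0,1)$. The topological tool of Section~\ref{s:global} is due to Fitzpatrick and Pejsachowicz~\cite{FP1,FP2}.

\medskip\noindent
Sections~\ref{s:free} and~\ref{s:lin} set up the unperturbed and linearized problems. Theorem~\ref{T1} is proved in Sections~\ref{s:ker} and~\ref{s:fred}, Theorem~\ref{T2} in Section~\ref{s:equal}, and Theorem~\ref{T3} in Section~\ref{s:global}.

\section{Eigenvalues and regular solutions}\label{s:free}

Put $k=|\kappa|$, and let $\epsilon=1$ if $\kappa\ge0$ and $\epsilon=-1$ otherwise. Then $\Pi(\kappa)=\epsilon(-1)^k$. The substitution $(Z_1,Z_2)\mapsto(-Z_2,Z_1)$ turns $H_{-k}(V)$ into $H_k(-V)$. The sector $\kappa$ is therefore equivalent to $H_k(\epsilon V)$ with the condition $Z_1(1)+\epsilon Z_2(1)=0$. We write $k_i,\epsilon_i$ for the values attached to $\kappa_i$, and always order the pair so that $k_1\le k_2$.

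\subsection{The unperturbed case}

For $m\geq-1$, let $h_m(z)=j_m(z)+iy_m(z)=\sqrt{\pi z/2}\,H^{(1)}_{m+1/2}(z)$. We use the following classical facts \cite[Chapter~10]{DLMF}. The functions $z^{-m-1}j_m$ and $z^my_m$ are even and entire, and
\begin{equation}\label{hankel}
h_m(z)=(-i)^{m+1}e^{iz}\Bigl(1+\frac{im(m+1)}{2z}+\cdots\Bigr),
\end{equation}
where the bracket is a polynomial in $1/z$. For $k\ge0$, the families $j$, $y$ and $h$ all satisfy
\begin{equation}\label{rec}
h_{k-1}'=\frac kz\,h_{k-1}-h_k,\qquad h_k'=h_{k-1}-\frac kz\,h_k .
\end{equation}
Finally, $\Im(h_{k-1}\overline{h_k})=1$ on $\R\setminus\{0\}$. The regular solution of $H_k(0)Z=\lambda Z$ is $Z^0(x)=(j_{k-1},-j_k)(\lambda x)$.

\subsection{The regular solution}

Let $Z(x,\lambda)$ be the solution of $H_k(V)Z=\lambda Z$ obtained from $Z^0$ by Volterra iteration. Put $\varrho(x)=|\lambda|x/(1+|\lambda|x)$. The free propagator from $t$ to $x\geq t$ is bounded by $C(\varrho(x)/\varrho(t))^ke^{|\Im\lambda|(x-t)}$. Hence, for complex $V$ with $\|V\|_{L^1}\le1$, the function $\lambda^{-k}Z$ is entire in $\lambda$ and holomorphic in $V$, and
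\begin{equation}\label{volt}
|Z-Z^0|(x,\lambda)\le C\varrho(x)^ke^{|\Im\lambda|x}\int_0^x|V| .
\end{equation}

For real $V$ and $\lambda$, write $\lambda^{-k}Z=R\,(\cos\phi,-\sin\phi)$ with $R>0$ and $\phi(0^+)=0$. Then
\begin{equation}\label{prufer}
\begin{aligned}
\phi'&=\lambda+(p-k/x)\sin2\phi+q\cos2\phi,\\
(\log R)'&=-(p-k/x)\cos2\phi+q\sin2\phi,
\end{aligned}
\end{equation}
and $\partial_\lambda\phi(1,\lambda)=R(1)^{-2}\int_0^1R^2>0$. Define $\mu_{k,n}(V;\theta)$ as the solution of $\phi(1,\mu)=\theta+n\pi$. These numbers are the eigenvalues for the boundary condition $Z_1(1)\sin\theta+Z_2(1)\cos\theta=0$. We set
\[
\lambda_{\kappa,n}(V)=\mu_{k,n}(\epsilon V;\epsilon\pi/4).
\]
We use two results of Serier \cite[Proposition~3.1, Theorems~3.1 and~3.3]{Serier}. The map $\Sp:X\to Y$ is well defined and real-analytic. The $L^2$ gradient of $\mu_{k,n}$ with respect to $V$ is
\begin{equation}\label{grad}
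\|Z\|_{L^2}^{-2}\,\bigl(2Z_1Z_2,\ Z_2^2-Z_1^2\bigr),
\end{equation}
where $Z$ is a corresponding real eigenfunction.

For $V=0$ we write $R^0,\phi^0$ and $\mu_{k,n}(\theta)$. The derivative $\partial_\lambda\phi^0(1,\lambda)$ is bounded above and below by positive constants, and has a bounded derivative. The asymptotics of the zeros of $j_k$ and \eqref{hankel} give
\begin{equation}\label{asym}
\mu_{k,n}(\theta)=\Bigl(n+\sgn(n)\frac k2\Bigr)\pi+\theta+O(1/|n|),\qquad |n|\to\infty .
\end{equation}
We take $\sgn(0)=1$. We denote by $e_k(\lambda)\in X$ the expression \eqref{grad} for $Z=Z^0$. It extends smoothly to $\lambda=0$. We also put $N_k(\lambda)=\|Z^0\|^2_{L^2}$. This function has bounded derivatives and equals $1+O(1/|\lambda|)$ at infinity.

\begin{lemma}\label{liouville}
Let $V$ be real and small in $L^1$, and let $d(\lambda)=Z_1(1,\lambda)+\epsilon Z_2(1,\lambda)$. Suppose that $\lambda^{-k}g$ is entire and vanishes at the zeros of $\lambda^{-k}d$. If $|g|\le Ce^{|\Im\lambda|}$ and $g\in L^2(\R)$, then $g=0$.
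\end{lemma}

\begin{proof}
The zeros of $\lambda^{-k}d$ are real and simple, so $g/d$ is entire. By \eqref{hankel} and \eqref{volt}, we have $|d|\ge c\,e^{|\Im\lambda|}$ for large $\lambda$ at distance at least $1$ from the unperturbed eigenvalues. Thus $g/d$ is bounded, hence constant. The constant is zero because $d\notin L^2(\R)$.
\end{proof}

\section{The linearized problem at $V=0$}\label{s:lin}

\subsection{Transformation operators}

Consider the entire functions $\varphi_k=j_{k-1}h_k+j_kh_{k-1}$ and $\psi_k=j_kh_k/z$. With $c=2k+1$, the relations \eqref{rec} give $\varphi_k'=2(j_{k-1}h_{k-1}-j_kh_k)$ and
\begin{equation}\label{step}
\varphi_k=c\psi_k+z\psi_k',\qquad \varphi_{k+1}=c\psi_k-z\psi_k' .
\end{equation}
For $v=(v_1,v_2)\in X$, define
\[
\alpha_k(\lambda)=\int_0^1v_1(x)\varphi_k(\lambda x)\,dx,\qquad
\beta_k(\lambda)=\frac12\int_0^1v_2(x)\varphi_k'(\lambda x)\,dx,\qquad f_k=\alpha_k+\beta_k .
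\]
Then, for real $\lambda\neq0$,
\begin{equation}\label{ef}
\langle v,e_k(\lambda)\rangle=-\Re f_k(\lambda)/N_k(\lambda).
\end{equation}

The Mellin transform $w\mapsto\int_0^1w(x)x^{\zeta-1}dx$ maps $L^2(0,1)$ isomorphically onto the Hardy space of the half-plane $\Re\zeta>\frac12$. If $r$ is a rational function bounded on $\Re\zeta\ge\frac12$, let $r(M)$ be the operator corresponding to multiplication by $r$. When $r$ has no zero on the boundary line or at infinity, $r(M)$ is injective. Its range is then closed, and its codimension is the number of zeros of $r$ in the half-plane. For $a\ge0$, the function $1/(\zeta+a)$ corresponds to
\[
(I_aw)(x)=x^a\int_x^1t^{-a-1}w(t)\,dt .
\]

By \eqref{step}, we have $\varphi_{k+1}=-(1-2cI_{2k}^*)\varphi_k$ and $\varphi'_{k+1}=-(1-2cI_{2k+1}^*)\varphi'_k$. Also $\varphi_0=-ie^{2iz}$. Set
\[
b_k(\zeta)=\prod_{m=0}^{k-1}\frac{\zeta-2m-2}{\zeta+2m},\qquad
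T_kv=b_k(M+1)v_2-i\,b_k(M)v_1 .
\]
We identify $v$ with $T_0v=v_2-iv_1$. Induction on $k$ gives
\begin{equation}\label{fT}
f_k=(-1)^k\,\widehat{T_kv},\qquad\text{where } \widehat w(\lambda)=\int_0^1w(x)e^{2i\lambda x}dx .
\end{equation}
In particular $\alpha_k,\beta_k\in L^2(\R)$, and these functions determine $v_1$ and $v_2$ respectively. We shall also use the following fact, which holds for each factor of the quotient. If $k_1<k_2$, then
\begin{equation}\label{blaschke}
|b_{k_2}(\zeta)/b_{k_1}(\zeta)|=1\quad\Longleftrightarrow\quad \Re\zeta=1 .
\end{equation}

\subsection{The kernel for one angular momentum}

For real $\lambda\ne0$, let $\mathbf h(x)=(h_{k-1},-h_k)(\lambda x)$ and write $Z=\frac12(F^+\mathbf h+F^-\overline{\mathbf h})$. Variation of constants gives
\begin{equation}\label{Feq}
(F^+)'=-i\,\overline{\mathbf h}\cdot\mathsf VZ,\qquad (F^-)'=i\,\mathbf h\cdot\mathsf VZ,\qquad F^\pm(0^+)=1,
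\end{equation}
where the dot product is bilinear. We have $\mathbf h\cdot\mathsf VZ^0=-p\varphi_k-\frac12q\varphi_k'$. So the first variation of $F^+(1)$ at $V=0$ in the direction $v$ is $i\overline{f_k}$. With the notation
\[
[w]_m=\Im\bigl(w\,\overline{h_m(\lambda)}\bigr)=j_m(\lambda)\Im w-y_m(\lambda)\Re w,
\]
the first variation of $Z(1,\lambda)$ is $([f_k]_{k-1},-[f_k]_k)$.

\begin{lemma}\label{four}
The functions $[\alpha_k]_{k-1}$, $[\beta_k]_k$, $[\alpha_k]_k$ and $[\beta_k]_{k-1}$ extend to entire functions which are $O(e^{|\Im\lambda|})$ and lie in $L^2(\R)$. The first two are $\lambda^k$ times an even entire function. The last two are $\lambda^{k+1}$ times an even entire function.
\end{lemma}

\begin{proof}
Up to sign, they are first variations of components of $Z(1,\lambda)$. Hence they are entire, divisible by $\lambda^k$ and $O(e^{|\Im\lambda|})$, by \eqref{volt}. They lie in $L^2$ by \eqref{fT}. The parities follow from $\alpha_k(-\lambda)=-\overline{\alpha_k(\lambda)}$, $\beta_k(-\lambda)=\overline{\beta_k(\lambda)}$ and $h_m(-\lambda)=(-1)^{m+1}\overline{h_m(\lambda)}$.
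\end{proof}

\begin{prop}\label{KS}
If $D\lambda_{\kappa,n}(0)v=0$ for all $n\in\Z$, then $g_\kappa:=[f_k]_{k-1}-\epsilon[f_k]_k$ vanishes identically. The identity $g_\kappa=0$ is equivalent to
\begin{equation}\label{swap}
[\alpha_k]_{k-1}=\epsilon[\beta_k]_k,\qquad[\alpha_k]_k=\epsilon[\beta_k]_{k-1}.
\end{equation}
\end{prop}

\begin{proof}
The unperturbed eigenvalues are the nonzero roots of $j_{k-1}=\epsilon j_k$. At these points $\Re f_k=0$ by \eqref{ef}, so $g_\kappa=0$ there. Lemmas~\ref{liouville} and~\ref{four} give $g_\kappa=0$ everywhere. Separating even and odd parts gives \eqref{swap}.
\end{proof}

\section{Kernel of the differential of the spectral map}\label{s:ker}

For $\lambda>0$, we introduce a real quadratic form on $\C$:
\[
m_k(w)=[w]_{k-1}^2+[w]_k^2-\frac{2k}{\lambda}[w]_{k-1}[w]_k .
\]
We then define
\[
A_k(v_1)=\int_0^\infty m_k(\alpha_k(\lambda))\,d\lambda,\qquad
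B_k(v_2)=\int_0^\infty m_k(\beta_k(\lambda))\,d\lambda .
\]
Both integrals converge by Lemma~\ref{four}. The form $m_k$ is symmetric in its two coordinates. Hence \eqref{swap} implies
\begin{equation}\label{AB}
A_k(v_1)=B_k(v_2).
\end{equation}
This is the step which uses the special form of the MIT bag condition.

\subsection{Two inequalities for entire functions}

\begin{lemma}\label{PW}
Let $m\geq1$ be an integer, and let $u$ be $\lambda^m$ times an even entire function. Assume that $u$ is real and square integrable on $\R$, and that $|u|\le Ce^{|\Im\lambda|}$. Then
\begin{align}
\int_0^\infty\Bigl(u'^2+\frac{m(m-1)}{\lambda^2}u^2\Bigr)d\lambda&\le\int_0^\infty u^2\,d\lambda,\label{PW1}\\
\int_0^\infty\frac{m(m+1)}{\lambda^2}u^2\,d\lambda&\le\int_0^\infty u^2\,d\lambda .\label{PW2}
\end{align}
\end{lemma}

\begin{proof}
The function $U(\xi)=|\xi|^{-m}u(|\xi|)$ lies in $L^2(\R^{2m+1})$. It extends to an entire function bounded by $Ce^{|\Im\xi|}$. By the Paley--Wiener theorem, it is the unitary Fourier transform of a real function $\Phi$ supported in the unit ball $\mathbb B$. Thus $\|\nabla U\|\le\|U\|$. In polar coordinates this reads $\int(u'-mu/\lambda)^2\le\int u^2$, and an integration by parts gives \eqref{PW1}.

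For \eqref{PW2}, consider the vector field $\mathbf a(x)=mx/\max(1,|x|^2)$. The quantity $\operatorname{div}\mathbf a-|\mathbf a|^2$ is at least $m(m+1)$ in $\mathbb B$, and equals $m(m-1)|x|^{-2}\geq0$ outside. Expanding $\int|\nabla W+\mathbf aW|^2\ge0$, we get
\[
\|\nabla W\|^2\ge m(m+1)\|W\|_{L^2(\mathbb B)}^2,\qquad W\in\dot H^1(\R^{2m+1}).
\]
Take $W=(-\Delta)^{-1}\Phi$. Then $\|\nabla W\|^2=\int\Phi W\le\|\Phi\|\,\|W\|_{L^2(\mathbb B)}$, so $m(m+1)\|\nabla W\|^2\le\|\Phi\|^2$. Since $\|\nabla W\|=\|U/|\xi|\|$, this is \eqref{PW2}.
\end{proof}

\subsection{The monotonicity formula}

\begin{prop}\label{mono}
For all $k\ge0$ and $v\in X$, we have $A_{k+1}(v_1)\ge A_k(v_1)$ and $B_{k+1}(v_2)\le B_k(v_2)$. The second inequality is strict unless $v_2=0$.
\end{prop}

\begin{proof}
We treat the two forms together, with a parameter $\sigma\in\{0,1\}$. For $\sigma=0$, let $w=\alpha$ and $\Gamma(\lambda)=\int_0^1v_1\psi_k(\lambda x)\,dx$. For $\sigma=1$, let $w=\beta$ and $\Gamma(\lambda)=\frac12\int_0^1v_2\psi_k'(\lambda x)\,dx$. By \eqref{step} and its derivative,
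\begin{equation}\label{wG}
w_k=c\Gamma+\Xi,\qquad w_{k+1}=c\Gamma-\Xi,\qquad \Xi=\lambda\Gamma'+\sigma\Gamma,\qquad c=2k+1 .
\end{equation}
Put
\[
E=1-\frac{k(k+1)}{\lambda^2},\qquad u=\Im(\Gamma\overline{h_k}),\qquad\rho=\Im(\Gamma\overline{h_k'}).
\]
Since $h_k''=-Eh_k$, the corresponding coordinates of $\Xi$ are
\[
u_\Xi=\lambda(u'-\rho)+\sigma u,\qquad \rho_\Xi=\lambda(\rho'+Eu)+\sigma\rho .
\]
By \eqref{rec}, we have $h_k'=h_{k-1}-\frac k\lambda h_k=\frac{k+1}\lambda h_k-h_{k+1}$. In the coordinates $(u,\rho)$, the two quadratic forms are therefore
\[
m_k=\rho^2+\Bigl(E+\frac k{\lambda^2}\Bigr)u^2,\qquad
m_{k+1}=\rho^2+\Bigl(E-\frac{k+1}{\lambda^2}\Bigr)u^2 .
\]
Insert \eqref{wG}, and use $c^2=4k(k+1)+1$ and $\lambda E'=2k(k+1)/\lambda^2$. This gives
\begin{align}
\frac{m_{k+1}(w_{k+1})-m_k(w_k)}{c}
&=-4(\rho\rho_\Xi+Euu_\Xi)-\frac{(u_\Xi-u)^2+4k(k+1)u^2}{\lambda^2}\notag\\
&=-2\bigl(\lambda(\rho^2+Eu^2)\bigr)'+(2-4\sigma)(\rho^2+Eu^2)\notag\\
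&\qquad-\Bigl(u'-\rho-(1-\sigma)\frac u\lambda\Bigr)^2 .\label{key}
\end{align}

We check that the total derivative has integral zero. By \eqref{wG},
\begin{align*}
2cu&=[w_k]_k+[w_{k+1}]_k,\\
2c\rho&=[w_k]_{k-1}-\tfrac k\lambda[w_k]_k+\tfrac{k+1}\lambda[w_{k+1}]_k-[w_{k+1}]_{k+1}.
\end{align*}
By Lemma~\ref{four}, $u$ is $\lambda^{k+1-\sigma}$ times an even entire function, is $O(e^{|\Im\lambda|})$, and lies in $L^2(\R)$. The same lemma shows that $\rho^2+Eu^2$ is bounded near $0$. Moreover $\Gamma$ and $\lambda\Gamma'$ lie in $L^2$ by \eqref{wG}, so $\lambda|\Gamma|^2\to0$ at infinity. Both boundary terms vanish.

Let $\sigma=0$. Then $u(0)=0$, so $\int(u'-u/\lambda)^2=\int u'^2$. Integrating \eqref{key}, we find
\[
A_{k+1}-A_k=c\int_0^\infty\Bigl(\rho+u'-\frac u\lambda\Bigr)^2d\lambda+2c\int_0^\infty(Eu^2-u'^2)\,d\lambda .
\]
The last integral is nonnegative by \eqref{PW1} with $m=k+1$.

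Let $\sigma=1$. Then
\[
B_k-B_{k+1}=c\int_0^\infty\bigl(2\rho^2+(u'-\rho)^2\bigr)d\lambda+2c\int_0^\infty Eu^2\,d\lambda .
\]
The last integral is nonnegative by \eqref{PW2} with $m=k$ if $k\ge1$, and because $E=1$ if $k=0$. If $B_k=B_{k+1}$, then $\rho=u'=0$, so $u=0$ and $\Gamma=0$. Hence $\beta_k=0$ and $v_2=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} (i)}

By Proposition~\ref{KS}, it is enough to prove the following statement.

\begin{prop}\label{inj}
If $\kappa_1\neq\kappa_2$ and $g_{\kappa_1}=g_{\kappa_2}=0$, then $v=0$.
\end{prop}

\begin{proof}
Suppose that $k_1<k_2$. By \eqref{AB} and Proposition~\ref{mono},
\[
B_{k_1}(v_2)=A_{k_1}(v_1)\le A_{k_2}(v_1)=B_{k_2}(v_2),
\]
which forces $v_2=0$. Then \eqref{swap} gives $\alpha_{k_1}=0$, so $v_1=0$. If $k_1=k_2=k$, then \eqref{swap} holds with both signs of $\epsilon$. Thus $\alpha_k=\beta_k=0$, and again $v=0$.
\end{proof}

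\section{Invertibility of the linearized spectral map}\label{s:fred}

\subsection{Trigonometric model}

Let $\Lambda_{k,\theta}v=(\langle v,e_k(\mu_{k,n}(\theta))\rangle)_{n\in\Z}$. The two components of $D\Sp(0)$ are $\epsilon_i\Lambda_{k_i,\epsilon_i\pi/4}$. We write $\equiv$ for equality up to a compact operator applied to $v$. For a complex function $w$ on $(0,1)$, set
\[
w^-(x)=w(x),\qquad w^+(x)=\overline{w(1-x)},\qquad 0<x<\tfrac12 .
\]
The kernel of $I_a$ is bounded outside any neighborhood of $(0,0)$. It follows that
\begin{equation}\label{loc}
(T_kv)^-\equiv T_kv^-,\qquad (T_kv)^+\equiv v^+ .
\end{equation}
Here we use that $r(M)$ preserves $L^2(0,\frac12)$. Its restriction to this space is conjugate to $r(M)$ by a dilation. It also follows that $mI_a$ is compact whenever $m$ is a bounded function tending to $0$ at $x=0$.

\begin{lemma}\label{fred}
Let $k_1\le k_2$, $\gamma_i=2\theta_i+k_i\pi$ and $L=(\Lambda_{k_1,\theta_1},\Lambda_{k_2,\theta_2})$. If $e^{i\gamma_1}=-e^{i\gamma_2}$, then $L$ is Fredholm of index zero. If $e^{i\gamma_1}=e^{i\gamma_2}$, then $L$ is not bounded below.
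\end{lemma}

\begin{proof}
By \eqref{asym}, \eqref{ef} and \eqref{fT}, the operator $\Lambda_{k,\theta}$ differs by a Hilbert--Schmidt operator from
\[
v\mapsto(-1)^{k+1}\Bigl(\Re\int_0^1(T_kv)(x)\,e^{i(\gamma+2\pi m)x}dx\Bigr)_m,\qquad\gamma=2\theta+k\pi .
\]
Here $m$ runs through $\Z$ with the $k$ values $-1,\dots,-k$ omitted. Let us restore these values. With $w=T_kv$, we obtain the Fourier coefficients of $\frac12e^{i\gamma x}\bigl(w(x)+e^{-i\gamma}\overline{w(1-x)}\bigr)$. Real sequences in $\ell^2$ correspond to functions that the reflection $x\mapsto1-x$ conjugates. Such a function is determined by its restriction to $(0,\frac12)$, which is arbitrary.

By \eqref{loc}, up to isomorphisms and compact operators, $L$ is thus obtained by deleting $k_1+k_2$ real coordinates from
\begin{equation}\label{model}
(v^-,v^+)\mapsto\bigl(T_{k_1}v^-+e^{-i\gamma_1}v^+,\ T_{k_2}v^-+e^{-i\gamma_2}v^+\bigr).
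\end{equation}

Suppose that $e^{i\gamma_1}=-e^{i\gamma_2}$. Adding the two rows reduces \eqref{model} to $T_{k_1}+T_{k_2}$. The function $b_{k_1}+b_{k_2}$ equals $2$ at infinity. Its zeros are $2,4,\dots,2k_1$ and the $k_2-k_1$ roots of $b_{k_2}/b_{k_1}=-1$. The latter lie on $\Re\zeta=1$ by \eqref{blaschke}. Therefore
\begin{equation}\label{indices}
\operatorname{ind}\,(b_{k_1}+b_{k_2})(M)=-k_2,\qquad \operatorname{ind}\,(b_{k_1}+b_{k_2})(M+1)=-k_1 .
\end{equation}
The model has index $-k_1-k_2$, and $L$ has index zero.

Suppose that $e^{i\gamma_1}=e^{i\gamma_2}$. Take $v^-=e^{ijx}\mathbf 1_{(1/4,1/2)}$ and $v^+=-e^{i\gamma_1}v^-$. As $j\to\infty$, this sequence has constant norm and tends weakly to zero, and \eqref{model} tends to zero in norm. Hence $Lv\to0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T1}}

For $\theta_i=\epsilon_i\pi/4$, we have $e^{i\gamma_i}=i\,\Pi(\kappa_i)$. If the orbital parities agree, $D\Sp(0)$ is injective and not bounded below. This proves (iii). If they differ, $D\Sp(0)$ is injective and Fredholm of index zero, hence invertible. The inverse function theorem gives the first part of (ii).

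For the second part, let $V\in C_c^\infty((0,1);\R^2)$. In \eqref{prufer}, an integration by parts gives $\int_0^x(p,q)e^{2i\phi}=O(1/|\lambda|)$. By Gronwall's lemma, $\phi-\phi^0$ and $\log(R/R^0)$ are $O(1/|\lambda|)$ uniformly in $x$. So the $n$th eigenvalue and its gradient differ from their values at $V=0$ by $O(1/|n|)$. Thus $D\Sp(V)-D\Sp(0)$ is compact. By density and continuity, this holds for all $V\in X$. The analytic Fredholm theorem now shows that $D\Sp(tV)$ is invertible for all real $t$ outside a discrete set. The open set where $D\Sp$ is invertible is therefore dense. \qed

\section{Local uniqueness for equal orbital parities}\label{s:equal}

In this section $\Pi(\kappa_1)=\Pi(\kappa_2)=\Pi$, so that $k_1<k_2$. Let $X_w$ be the space of potentials with $\|V\|_w:=\|V/x\|_{L^2}<\infty$, and let $\Omega=\{\lambda\in\R:|\lambda|\ge1\}$. The two characteristic functions agree to leading order. We recover the missing information from their difference, multiplied by $\lambda$.

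\subsection{A renormalized spectral map}

Let $F_\kappa=(F^+_\kappa,F^-_\kappa)$ be the solution of \eqref{Feq} for the operator $H_k(\epsilon V)$.

\begin{lemma}\label{dyson}
For $V$ in a small ball of the complexification of $X_w$, and for $\lambda\in\Omega$,
\[
F_\kappa(1,\lambda)=(1,1)+F^0(\lambda)+\lambda^{-1}\bigl(a_\kappa+F^1_\kappa(\lambda)\bigr).
\]
Here $F^0$ depends on $\kappa$ only through $\Pi$. The map $V\mapsto(F^0,a_\kappa,F_\kappa^1)$ is holomorphic with values in $L^2(\Omega)^2\times\C^2\times L^2(\Omega)^2$.
\end{lemma}

\begin{proof}
By \eqref{hankel}, for $|\lambda|x\ge1$ the system \eqref{Feq} has the form
\[
F'=\bigl(\mathbf A^0+\lambda^{-1}\mathbf A^1+O(|V|(\lambda x)^{-2})\bigr)F .
\]
Since $(1,-i)\cdot\mathsf V(1,i)=0$, the matrix $\mathbf A^0$ is off-diagonal. Its entries are fixed linear forms in $V(x)$, multiplied by $\Pi e^{\pm2i\lambda x}$. The entries of $\mathbf A^1$ are linear forms in $V(x)/x$, multiplied by $1$ or $e^{\pm2i\lambda x}$.

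Let $\widetilde F$ solve $\widetilde F'=(\mathbf A^0+\lambda^{-1}\mathbf A^1)\widetilde F$ on $[0,1]$, with $\widetilde F(0)=(1,1)$. Put
\[
\mathsf e(\lambda)=\int_0^1\frac{|V(x)|}{x}\min\Bigl(1,\frac1{|\lambda|x}\Bigr)dx .
\]
Hardy's inequality gives $\|\mathsf e\|_{L^2(\Omega)}\le C\|V\|_w$. At $x=1/|\lambda|$, both $F$ and $\widetilde F$ equal $(1,1)+O(\mathsf e/|\lambda|)$; for $F$ this follows from \eqref{volt}. Gronwall's lemma on $[1/|\lambda|,1]$ then gives $F(1)-\widetilde F(1)=O(\mathsf e/|\lambda|)$.

Expand $\widetilde F(1)$ by iteration. In degree $m\geq1$ there are at most $C^m$ terms, each of the form
\[
\lambda^{-j}\int_{0<x_1<\dots<x_m<1}\ \prod_{l=1}^m u_l(x_l)\,e^{2i\lambda n_lx_l}\,dx .
\]
Here $n_l\in\{0,\pm1\}$, $\|u_l\|_{L^2}\le C\|V\|_w$, and $j$ counts the factors taken from $\mathbf A^1$. If some $n_l\ne0$, the integral has $L^2(d\lambda)$ norm at most $(C\|V\|_w)^m$. This follows from Plancherel's theorem in $x_l$ and Minkowski's inequality in the other variables. If all $n_l$ vanish, the integral is a constant with the same bound, and $j=m$.

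Let $F^0$ be the sum of the terms with $j=0$. Let $a_\kappa/\lambda$ be the sum of the terms with $j=m=1$ and $n_1=0$. After multiplication by $\lambda$, the other terms are summable in $L^2(\Omega)$. The three resulting maps are bounded on a small ball and holomorphic for each fixed $\lambda$. They are therefore holomorphic.
\end{proof}

For real $V$, the characteristic function of the sector $\kappa_i$ is $d_i=\Re(F^+_{\kappa_i}(1)D_i)$, where $D_i=h_{k_i-1}-\epsilon_ih_{k_i}$. Fix $\omega$ with $\omega^2=i\Pi$. By \eqref{hankel}, for a suitable choice of sign,
\begin{equation}\label{Ei}
E_i:=\pm\frac{D_i}{|D_i|}=\omega e^{i\lambda}\Bigl(1+\frac{ik_i^2}{2\lambda}+O(\lambda^{-2})\Bigr).
\end{equation}
Define
\[
s_i(V)=\Re\bigl((F^+_{\kappa_i}(1)-1)E_i\bigr),\qquad \Sigma(V)=\bigl(s_1(V),\ \lambda\,(s_2(V)-s_1(V))\bigr).
\]
By Lemma~\ref{dyson}, $\Sigma$ is real-analytic near $0$ in $X_w$, with values in
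\[
L^2(\Omega)\times\bigl(L^2(\Omega)\oplus\operatorname{span}\{\cos\lambda,\sin\lambda\}\bigr).
\]
Suppose that two small potentials have the same spectra. Lemma~\ref{liouville}, applied to the differences of their characteristic functions, shows that they have the same $d_1$ and $d_2$. So they have the same image under $\Sigma$.

\subsection{Proof of Theorem \ref{T2}}

It is enough to prove that $D\Sigma(0)$ is bounded below, since $\Sigma$ is then injective near $0$. Up to nonvanishing factors, $Ds_i(0)v$ is $g_{\kappa_i}$. Hence $D\Sigma(0)$ is injective by Proposition~\ref{inj}. It remains to bound it below modulo a compact operator. From now on, compactness refers to the norm of $X_w$.

Put $w_i=T_{k_i}v$, $y=w_2-w_1$, $U=v/x$ and $\nu=k_2^2-k_1^2>0$. By \eqref{fT}, we have $Ds_i(0)v=\Pi\,\Im(\widehat{w_i}\,\overline{E_i})$. Note that $(I_av)'=-U+aI_{a-1}U$ for integers $a\geq0$, the last term being absent if $a=0$. So $I_a$ maps $X_w$ boundedly into $H^1$. Thus $w_1\equiv v$ in $L^2$, $y\in H^1$ and $y(1)=0$. An integration by parts and \eqref{Ei} give
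\[
\Pi\,D\Sigma(0)v\equiv\Bigl(\Im\bigl(\overline\omega e^{-i\lambda}\widehat v\,\bigr),\ \tfrac12\Im\bigl(i\overline\omega e^{-i\lambda}\widehat z\,\bigr)\Bigr),\qquad z=y'-\nu v .
\]
Replacing $\Omega$ by $\R$ adds only a compact term. By Plancherel's theorem, the $L^2(\R)$ norms of these two functions are constant multiples of the norms of
\[
P_1=v^--\omega^2v^+\qquad\text{and}\qquad P_2=z^-+\omega^2z^+ .
\]

Taking Mellin transforms, we find $y'=\mathsf rU$, where $\mathsf r$ acts on the two real components of $U$ with the symbols
\[
(1-\zeta)(b_{k_2}-b_{k_1})(\zeta-1)\qquad\text{and}\qquad(1-\zeta)(b_{k_2}-b_{k_1})(\zeta).
\]
Their poles lie in $\Re\zeta\le0$. Both equal $2\nu$ at infinity, because $b_k=1-2k^2/\zeta+O(\zeta^{-2})$. By \eqref{blaschke}, neither vanishes on $\Re\zeta=\frac12$. Hence $\mathsf r$ is bounded below, and $\mathsf r-2\nu$ is a linear combination of operators $I_a$ on each component. As in \eqref{loc},
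\[
z^-\equiv\mathsf rU^--\nu v^-,\qquad z^+\equiv\nu\Bigl(\frac2{1-x}-1\Bigr)v^+ .
\]
It follows that
\[
P_2+\nu\Bigl(\frac2{1-x}-1\Bigr)P_1\equiv\mathsf rU^-+\frac{2\nu x^2}{1-x}U^-\equiv\Bigl(1+\frac{x^2}{1-x}\Bigr)\mathsf rU^- .
\]
So, modulo compact terms, $P_1$ and $P_2$ control $\|U^-\|$. Then $P_1$ controls $\|v^+\|$. These two norms control $\|v\|_w$, which completes the proof. \qed

\section{Failure of global uniqueness}\label{s:global}

Let $0\le k_1<k_2$ with $k_2-k_1$ odd, and let $L_\theta=(\Lambda_{k_1,\theta},\Lambda_{k_2,\theta})$. By Lemma~\ref{fred}, each $L_\theta$ is Fredholm of index zero. The operator $L_{\pi/4}=D\Sp(0)$ is invertible.

\subsection{Preliminaries}

Let $(K_s)_{0\le s\le1}$ be a continuous path of real Fredholm operators of index zero, with invertible endpoints. Choose a finite-dimensional subspace $\mathcal F$ of the target which is transverse to all the ranges. Orient $\mathcal F$ and the bundle $\mathcal E_s=K_s^{-1}\mathcal F$. The \emph{parity} of the path is the product of the signs of $\det(K_s:\mathcal E_s\to\mathcal F)$ at $s=0$ and $s=1$. It is unchanged by small perturbations and by composition with paths of isomorphisms~\cite{FP2}.

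We use the bifurcation theorem of~\cite{FP1}. Let $G(s,v)$ be a $C^1$ map between Banach spaces, with $G(s,0)=0$, whose differentials in $v$ are Fredholm of index zero. If the path $D_vG(s,0)$ has invertible endpoints and parity $-1$, then some point $(s_*,0)$ is a limit of zeros $(s,v)$ of $G$ with $v\neq0$.

We also need a sampling inequality. Let $\jp n=(1+n^2)^{1/2}$. For $|\sigma|\le\frac14$, $j\le2$ and fixed $C_0$,
\begin{equation}\label{samp}
\sum_{n\in\Z}\jp n^{2\sigma}\sup_{|\lambda-\pi n|\le C_0}\bigl|\partial_\lambda^j\langle v,e_k(\lambda)\rangle\bigr|^2\le C\|v\|^2_{H^\sigma(0,1)} .
\end{equation}
In this range of $\sigma$, extension by zero is bounded, and $H^{-\sigma}$ is the dual of $H^\sigma$. With $\widehat v$ in place of $\langle v,e_k\rangle$, \eqref{samp} follows from the Sobolev inequality on bounded intervals. Next, $I_aw=\int_0^1r^{a-1}w(\cdot/r)\,dr$ and $\|w(\cdot/r)\|_{H^\sigma}\le Cr^{1/4}\|w\|_{H^\sigma}$. So $T_k$ is bounded on $H^\sigma$. We conclude by \eqref{ef} and \eqref{fT} for $|\lambda|\ge1$, and by smoothness of $e_k$ for $|\lambda|\le1$. In particular, $\theta\mapsto L_\theta$ is $C^1$ in operator norm.

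\subsection{Rotation of the boundary condition}

\begin{lemma}\label{rot}
The operators $L_{-\pi/4}$ and $L_{3\pi/4}$ are invertible. For one value $\theta_*\in\{-\pi/4,3\pi/4\}$, the path $L_\theta$ from $\pi/4$ to $\theta_*$ has parity $-1$.
\end{lemma}

\begin{proof}
Let $\iota(v_1,v_2)=(v_1,-v_2)$. We have
\[
e_k(-\lambda)=-\iota e_k(\lambda),\qquad\mu_{k,-n}(-\theta)=-\mu_{k,n}(\theta),\qquad\mu_{k,n}(\theta+\pi)=\mu_{k,n+1}(\theta).
\]
For $\theta_0\in\{0,\pi/2\}$, it follows that
\[
L_{2\theta_0-\theta}\,\iota=\iota'L_\theta .
\]
Here $(\iota'a)_n=-a_{-n}$ if $\theta_0=0$, and $(\iota'a)_n=-a_{-n-1}$ if $\theta_0=\pi/2$. This proves the first claim.

Consider the path from $\pi/4$ to $2\theta_0-\pi/4$, and choose $\mathcal F$ invariant under $\iota'$. The isomorphisms $\iota:\mathcal E_\theta\to\mathcal E_{2\theta_0-\theta}$ depend continuously on $\theta$, so their effect on orientations can be read at $\theta_0$. The parity is therefore $\det(\iota|_{\mathcal E_{\theta_0}})\det(\iota'|_{\mathcal F})$. This equals $(-1)^{N(\theta_0)}$, where $N(\theta_0)$ is the index of $L_{\theta_0}$ between the fixed spaces of $\iota$ and $\iota'$.

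On these spaces $v_2=0$. Up to signs and compact operators, the coordinates of the sector $k$ are the numbers
\[
\int_0^1(b_k(M)v_1)(x)\sin(\pi mx)\,dx,\qquad m>k .
\]
Here $m-k$ is even if $\theta_0=0$, and odd if $\theta_0=\pi/2$. Restore the omitted values $1\le m\le k$ with the same parity of $m-k$. One sector then records the even part of $b_k(M)v_1$ about $\frac12$, and the other sector records the odd part. As in \eqref{model} and \eqref{indices}, this completed operator has index $-k_2$, for both values of $\theta_0$. Each $m\in\{1,\dots,k\}$ is omitted for exactly one value of $\theta_0$. Hence
\[
N(0)+N(\pi/2)=-2k_2+k_1+k_2,
\]
which is odd.
\end{proof}

\begin{rem}
For $(k_1,k_2)=(0,3)$ the count gives $N(0)=-1$, so $L_0$ has a nontrivial kernel. This disagrees with the injectivity stated in \cite[Theorem~1.2]{AKNS} for that pair and the condition $Z_2(1)=0$. No result of \cite{AKNS} is used here.
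\end{rem}

\subsection{A boundary layer}

Let $\theta(t)=\pi/4+t(\theta_*-\pi/4)$. Fix an even function $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-1,1]$. For small $\eta>0$ and $s\in[0,1]$, define
\[
\vartheta(x)=\theta\bigl(s\chi(\eta\log(1-x))\bigr),\qquad V_s=\vartheta'\,(\sin2\vartheta,\cos2\vartheta).
\]
Write $\tau=1-x$ and $\tau_0=e^{-1/\eta}$. The potential $V_s$ is smooth. It vanishes for $\tau\ge\tau_0$ and near $\tau=0$, and $\vartheta(1)=\pi/4$. Moreover,
\[
|\vartheta'|\le C\eta/\tau,\qquad|\vartheta''|\le C\eta/\tau^2,\qquad\int_0^1|\vartheta'|\le C .
\]
Put $t_n=s\chi(\eta\log\jp n)$. Let $\widetilde L_s:X\to Y$ be the operator whose coordinate $(i,n)$ is the coordinate $(i,n)$ of $L_{\theta(t_n)}$.

\begin{lemma}\label{layer}
We have $\|D\Sp(V_s)-\widetilde L_s\|\le C\eta$, uniformly in $s$.
\end{lemma}

\begin{proof}
Fix $k\in\{k_1,k_2\}$ and $\lambda=\lambda_{k,n}(V_s)$. With $\delta=\phi-\vartheta$, the system \eqref{prufer} becomes
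\[
\phi'=\lambda-\frac kx\sin2\phi+\vartheta'\cos2\delta,\qquad(\log R)'=\frac kx\cos2\phi+\vartheta'\sin2\delta .
\]
For $\tau\geq\tau_0$ we have $(R,\phi)=(R^0,\phi^0)$. Let $\tau_1=\min(\tau_0,1/\jp\lambda)$. Let $W(z)=1/z$ for $z\ge1$, and $W(z)=1-\log z$ for $0<z\le1$.

\smallskip\noindent
\emph{The eigenfunction.} If $\tau_1<\tau\le\tau_0$, we integrate by parts using $\delta'=\lambda+O(1/\tau)$. This gives $|\int_0^x\vartheta'e^{2i\delta}|\le C\eta/(\jp\lambda\tau)$. For $\tau\le\tau_1$, we add the bound $C\eta\log(\tau_1/\tau)$ for the remaining integral. In both cases the result is at most $C\eta W(\jp\lambda\tau)$. Since $W$ is decreasing, Gronwall's lemma yields
\begin{equation}\label{close}
|\phi-\phi^0|+|\log(R/R^0)|\le C\eta\,W(\jp\lambda\tau).
\end{equation}
Also $R/R^0\le C$, and $R^0\le C\|R^0\|_{L^2}$ on $[\frac12,1]$. Since $\int_0^1W(\jp\lambda\tau)\,d\tau\le C$, formula \eqref{grad} gives
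\begin{equation}\label{gradclose}
\nabla\lambda_{k,n}(V_s)=(1+O(\eta))\,e_k(\lambda)+O\bigl(\eta W(\jp\lambda\tau)\bigr).
\end{equation}
The factor $1+O(\eta)$ does not depend on $x$.

\smallskip\noindent
\emph{The eigenvalue.} We have $\delta(1)=n\pi$ and
\[
\delta'=\lambda-\frac kx\sin2\phi-2\vartheta'\sin^2\delta .
\]
The finite number $Q=\sup_{0<\tau\le\tau_0}|\delta-n\pi|/\tau$ thus satisfies $Q\le C\jp\lambda+C\eta Q$. Hence $Q\le C\jp\lambda$ for small $\eta$, and $(\delta-\phi^0)'=O(1+\eta\jp\lambda)$ for $\tau\le\tau_0$. Integrate over $\tau\le\tau_1$, and use \eqref{close} at $\tau=\tau_1$. We obtain
\[
\phi^0(1,\lambda)=n\pi+\vartheta(1-\tau_1)+O(\eta)=n\pi+\theta\bigl(s\chi(\eta\log\jp\lambda)\bigr)+O(\eta).
\]
In particular $\jp\lambda$ and $\jp n$ are comparable, and $\lambda=\mu_{k,n}(\theta(t_n))+O(\eta)$.

\smallskip\noindent
\emph{Conclusion.} By \eqref{samp}, the first term of \eqref{gradclose} defines an operator at distance $O(\eta)$ from $\widetilde L_s$. The kernel $W(\jp n\tau)$ is bounded from $L^2(0,1)$ to $\ell^2(\Z)$. This follows from Schur's test with the weights $\tau^{-1/2}$ and $\jp n^{-1/2}$, since $\int_0^\infty W(z)z^{-1/2}dz<\infty$.
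\end{proof}

\subsection{Removal of the dependence on the frequency}

\begin{lemma}\label{freeze}
For small $\eta$ there is a continuous path $s\mapsto P_s$ of automorphisms of $Y$, bounded uniformly in $s$ and $\eta$, such that $\sup_s\|P_s\widetilde L_s-L_{\theta(s)}\|\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Let $\mathsf N$ denote multiplication by $\jp n$ on $Y$. Let $\mathcal A$ be the set of bounded operators $K$ on $Y$ for which $\xi\mapsto\mathsf N^{i\xi}K\mathsf N^{-i\xi}$ is norm continuous on $\R$, after complexification. This is a closed algebra which contains the compact operators. It is stable under adjoints and inverses.

Put $\mathcal G(t)=L_{\theta(t)}L_{\pi/4}^*$. By \eqref{samp} and duality, $\mathsf N^z\mathcal G(t)\mathsf N^{-z}$ is bounded for $\Re z=\pm\frac14$. By the three lines theorem, it is bounded and holomorphic in the strip between these lines. Hence $\mathcal G\in C^1([0,1];\mathcal A)$.

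\smallskip\noindent
\emph{A calculus for paths.} For $K\in C^1([0,1];\mathcal A)$, let $\Op_s(K)$ be the operator whose coordinate $(i,n)$ is that of $K(t_n)$. Writing $K(t_n)=K(0)+\int_0^{t_n}K'$, we see that
\[
\|\Op_s(K)\|\le\|K(0)\|+\sup_t\|K'(t)\| .
\]
For a polynomial path $K(t)=\sum_jt^jK_j$, we have $\Op_s(K)=\sum_js^j\mathsf m^jK_j$, where $\mathsf m=\chi(\eta\log\mathsf N)$. By Fourier inversion, $\mathsf m$ is an integral of the operators $\mathsf N^{i\eta\xi}$ against a fixed integrable function of $\xi$. So its commutator with any element of $\mathcal A$ tends to zero in norm as $\eta\to0$. Also $\mathsf m\to1$ strongly.

Polynomial paths are dense in $C^1$. Therefore $\Op_s(K)$ is continuous in $s$, and, uniformly in $s$ as $\eta\to0$,
\begin{equation}\label{calc}
\begin{aligned}
\Op_s(K)\Op_s(\widetilde K)&=\Op_s(K\widetilde K)+o(1),\\
\Op_s(K)&=K(s)+o(1)\quad\text{if all $K(t)$ are compact.}
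\end{aligned}
\end{equation}

\smallskip\noindent
\emph{An invertible parametrix.} The operators $\mathcal G(t)$ are Fredholm, and $\mathcal G(0)$ is invertible. By compactness of $[0,1]$, there is a finite-rank orthogonal projection $\mathsf p$ such that $\mathcal G^*\mathcal G+\mathsf p$ is invertible for all $t$. Put $\mathcal Q=(\mathcal G^*\mathcal G+\mathsf p)^{-1}\mathcal G^*$. Then $1-\mathcal Q\mathcal G$ is compact. Solve the linear equation
\[
\mathcal R'=-\mathcal R\,\mathcal G'\mathcal Q,\qquad\mathcal R(0)=\mathcal G(0)^{-1}.
\]
Both $\mathcal R$ and $\mathcal R^{-1}$ belong to $C^1([0,1];\mathcal A)$. Since $(\mathcal R\mathcal G)'=\mathcal R\mathcal G'(1-\mathcal Q\mathcal G)$, the operators $\mathcal R\mathcal G-1$ are compact. By \eqref{calc}, $\Op_s(\mathcal R)$ is invertible for small $\eta$, and
\[
\Op_s(\mathcal R)\Op_s(\mathcal G)=\mathcal R(s)\mathcal G(s)+o(1).
\]
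Finally, $\Op_s(\mathcal G)=\widetilde L_sL^*_{\pi/4}$, and $L_{\pi/4}^*$ is invertible. We take $P_s=\mathcal R(s)^{-1}\Op_s(\mathcal R)$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

By Lemmas~\ref{layer} and~\ref{freeze}, $P_sD\Sp(V_s)$ tends to $L_{\theta(s)}$ as $\eta\to0$, uniformly in $s$. Fix $\eta$ small. By Lemma~\ref{rot}, the path $D\Sp(V_s)$ has invertible endpoints and parity $-1$. We saw in Section~\ref{s:fred} that $D\Sp(V)$ is Fredholm of index zero for every $V$. The bifurcation theorem therefore applies to
\[
G(s,v)=\Sp(V_s+v)-\Sp(V_s).
\]
It provides $s_j\to s_*$ and nonzero $v_j\to0$ such that $\Sp(V_{s_j}+v_j)=\Sp(V_{s_j})$. The potential $V_*=V_{s_*}$ has the required property. \qed

\begin{rem}
The symmetry $(Z_1,Z_2)\mapsto(Z_2,Z_1)$ preserves the MIT bag condition and turns $H_\kappa(p,q)$ into $-H_{-\kappa}(-p,q)$. So Theorem~\ref{T3} also holds for two negative angular momenta with odd difference. We leave global uniqueness undecided for the remaining pairs, such as $(1,-1)$.
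\end{rem}

\end{document}
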